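# MINIMUM TIME FOR SEPARATION OF TRAPPED IONS WITHOUT MOTIONAL EXCITATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how quickly trapped ions can be separated when the curvature of the applied potential is limited to $m\Omega^2$ and the electrodes are about $R$ times larger than the ion spacing. For two identical ions in a symmetric potential, treated in the usual harmonic approximation, the shortest excitation-free separation takes $[\tfrac32\ln R+O(1)]/\Omega$. Adiabatic and free-flight methods need times that grow as powers of $R$. Separation is possible down to $[\ln R+O(1)]/\Omega$, and between these limits the least excitation is of order $R^6e^{-4\Omega T}$ quanta. We bound the error of the protocol under the full Schrödinger equation. In addition, we show that any crystal of one or two species can be split into prescribed consecutive groups in a time $O(\ln R)/\Omega$, with the state of every axial mode preserved.

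*Keywords*: ion separation, quantum computation, quantum speed limits, shortcuts to adiabaticity, trapped ions

## 1. Introduction

A large trapped-ion processor can be built from small crystals that are moved, merged and split in an array of traps [1, 2]. Motional energy gained in these operations must be removed before the next gate, so they should be both fast and free of excitation.

Rowe *et al.* [3] transported an ion over 1.2 mm in about 50 μs with negligible heating. Separating two ions over the same distance took 10 ms and added about 150 quanta. Later experiments reached 55 μs and about two quanta per ion [4] (see also [5]), and extended low-excitation separation to mixed species [6].

Separation is slow because the electrode scale $d$ greatly exceeds the ion spacing $2\ell$. With $R=d/\ell$, the axial frequency falls by a factor of order $R^{3/5}$ as the double well forms [7, 8]. This sets the duration of an adiabatic ramp.

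Faster waveforms have been designed by inverse engineering [9–11] and numerical optimization [12]. Sutherland *et al.* [13] proposed squeezing the modes of two ions, letting the ions fly apart, and catching them in their ground states. Guglielmo *et al.* [14] treated a three-ion mixed crystal numerically and described the compensating operations that larger crystals would need. Free flight, however, takes a time proportional to $R$. To our knowledge, the minimum time under bounded potentials has not been found, even for two ions.

Here we find it for two ions up to an additive constant, together with the excitation incurred by going faster. We then obtain logarithmic times for crystals of any size. The main tool is the loop of Weiss *et al.* [15], in which inverted potentials expand and refocus a wave packet to amplify weak forces and couplings. Expansion has also been used to enhance weak nonlinearities [16], and logarithmic minimum times are known for expansion within one harmonic trap [17]. We use the loop to magnify the crystal until a wide potential wedge can act on it.

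## 2. The Trap

We consider the axial motion of $N$ ions of charge $q$. The unit of mass is the lightest ion mass $m$, the unit of time is $1/\Omega$, and the unit of length is $\ell=(q^2/16\pi\epsilon_0m\Omega^2)^{1/3}$. The potential energy is

$$\sum_iU(z_i,t)+V,\qquad V=\sum_{i<j}\frac4{|z_i-z_j|}.\tag{1}$$

The ions remain in $|z|\le R$. A waveform is *allowed* if it is a polynomial in $z$ of degree at most a fixed $D\ge4$, is piecewise continuous in $t$, and satisfies

$$|U'|\le R,\qquad |U''|\le1\qquad(|z|\le R).\tag{2}$$

Primes denote derivatives in $z$. This describes finitely many multipoles, produced by voltages of the same order as those needed for a static well of frequency $\Omega$. Markov's inequality for polynomials gives $|U''''|\le B/R^2$, with $B$ depending only on $D$.

Throughout, $R$ is large. The letters $c$ and $C$ denote positive constants that may depend on $D$, the ions, and the shapes of the initial and final wells, but not on $R$ or the duration $T$. We write $a\asymp b$ for $cb\le a\le Cb$.

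Except in Section 5, we use the harmonic approximation of Refs. [13, 14]. The classical trajectory is treated exactly, and Eq. (1) is expanded to second order about it. The quantum evolution is then determined by the symplectic transfer matrix of the linearized motion.

For two identical ions we take $U$ even, as in the standard model $\alpha z^2+\beta z^4$ [7, 10, 12]. The ions are at $\pm x$, where

$$\ddot x=-kx+x^{-2}+F,\qquad k=U''(x,t),\qquad F=kx-U'(x,t).\tag{3}$$

The center-of-mass and stretch modes obey

$$\ddot\xi=-k\xi,\qquad \ddot\zeta=-(k+2x^{-3})\zeta.\tag{4}$$

Their transfer matrices from time $s$ to time $t$ are $\Phi(t,s)$ and $\Psi(t,s)$; we omit $s$ when it is zero.

The ions start in the well $k_0z^2/2$, with $0<k_0<1$, at $x_0=k_0^{-1/3}$. They end at rest at $x=L=\lambda R$, in an allowed double well with curvature $k_f>0$ at the ions. Both $\lambda\in(0,1)$ and $k_f$ are fixed.

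A mode starting in its ground state gains $(\operatorname{tr}A^{\mathsf T}A-2)/4$ quanta, where $A$ is its transfer matrix in quadratures normalized to the initial and final frequencies. The total final number of quanta $\bar n$ therefore satisfies

$$1+\bar n\asymp\|\Phi(T)\|^2+\|\Psi(T)\|^2.\tag{5}$$

Equation (2) gives two growth bounds. Since $d(\xi^2+\dot\xi^2)/dt=2(1-k)\xi\dot\xi$,

$$\|\Phi(t,s)\|\le e^{|t-s|}.\tag{6}$$

For $N$ identical ions in any allowed waveform, let $y_i=z_i-\bar z$ be the positions relative to the center of mass. Define $r^2=N^{-1}[\sum_i(y_i^2+\dot y_i^2)+2V]$. Then

$$\frac{d r^2}{dt}=\frac2N\sum_i\dot y_i\,[y_i-U'(z_i)+U'(\bar z)]\le2r^2,\qquad r(t)\le r(0)e^t.\tag{7}$$

For the symmetric pair, $r^2=x^2+\dot x^2+2/x$.

## 3. Separating Two Ions

**Theorem 1.** *Consider the allowed even waveforms of duration $T$ that take the ions from rest at $\pm x_0$ to rest at $\pm L$.*

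*(a) There are none if $T<\ln R-C$.*

*(b) For $T\ge\ln R+C$ they exist, and*

$$1+\inf\bar n\asymp1+R^6e^{-4T}.\tag{8}$$

*(c) The value $\bar n=0$ is impossible for $T<\frac32\ln R-C$ and is attained for $T\ge\frac32\ln R+C$.*

*The upper bounds require only quadratic and quartic terms.*

Part (a) follows from Eq. (7). We prove the upper bounds here and the lower bounds in Section 4.

### The waveform

Fix an integer $j\ge1$ with $2j+2\le D$. Theorem 1 uses only $j=1$. For a small constant $c_0$, choose a magnification $M$ and define $f$ by

$$R^{(2j+1)/(2j+2)}\le M\le c_0R,\qquad f=M^{2j+1}/R^{2j}.\tag{9}$$

Then $Mf\ge R$ and $f\ge R^{1/(2j+2)}$. There are four steps.

1. *Magnify.* Apply $U=-z^2/2$ for a time $\ln M$.
2. *Insert the wedge.* For a time $2\pi/\sqrt3$, apply the even potential with
$$U''(z,t)=\frac13-\frac23\left[\frac{x(t)^2-z^2}{R^2}\right]^j.\tag{10}$$
3. *Refocus.* Apply $U=-z^2/2$ until $r^2$ first reaches $L^2+2/L$.
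4. *Stop.* Apply $U=z^2/2$ until $\dot x=0$, then switch to the final double well.

In step 2, $k=1/3$ and $F=c_jx^{2j+1}/R^{2j}$, with $c_j=\frac23\int_0^1(1-y^2)^jdy$. Thus $x(t)$ is computed in advance from Eq. (3), and no feedback is involved. In the other steps $F=0$.

Potential (10) is allowed as long as $x\le R$. For small $c_0$, Eq. (7) keeps $r\le CM\le L/8$ through steps 1 and 2, so this condition never fails.

### The classical motion

Let $\xi$ solve Eq. (4) with $\xi(0)=\dot\xi(0)=1$, and let $s$ be the time elapsed within a step. In steps 1, 2 and 3 respectively,

$$\xi=e^s,\qquad \xi=2M\cos(s/\sqrt3-\pi/3),\qquad \xi=Me^{-s}.\tag{11}$$

The Wronskian $W=\dot x\xi-x\dot\xi$ satisfies

$$W(0)=-x_0,\qquad \dot W=(x^{-2}+F)\xi>0,\qquad \frac d{dt}\frac x\xi=\frac W{\xi^2}.\tag{12}$$

In steps 1 and 2 this gives $x/\xi\ge x_0(\frac12-4M^{-2})\ge\frac14$. Consequently $W$ changes by at most 16 in step 1. In step 2, $x\asymp M$ and $F\asymp f$, so $W\asymp Mf$ at its end.

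Put $u=x+\dot x$ and $v=x-\dot x$, and mark values at the end of step 2 with a subscript 2. There $W=Mu_2$, so $u_2\asymp f$.

In step 3, $\ddot x\ge x$, and therefore

$$x\ge x_2e^{-s}+u_2\sinh s\ge\max(\xi/4,\ \cosh s).\tag{13}$$

From $\dot u=u+x^{-2}$ and $\dot v=-v-x^{-2}$ we obtain

$$u_2e^s\le u\le(u_2+1)e^s,\qquad |v|\le|v_2|+1\le L/4.$$

Since $r^2=(u^2+v^2)/2+2/x$, the step ends with $L\le u\le2L$. Its duration $s_3$ thus satisfies $e^{s_3}\asymp R/f$. At that moment $x\ge3L/8$ and $0<\dot x\le2L$.

In step 4, $r$ is conserved and $\ddot x\le-L/4$. The ions stop within a time 8, exactly at $x=L$. The total duration is

$$T=\ln(MR/f)+O(1).\tag{14}$$

These estimates also give $x\le L$ throughout and $\int_0^Tdt/x\le C$.

### The modes

Write $\Phi$ in the basis $(1,\pm1)/\sqrt2$. Step 1 contributes $\operatorname{diag}(M,1/M)$, and step 3 contributes $\operatorname{diag}(e^s,e^{-s})$. Step 2 contributes a fixed matrix whose upper left entry is zero, by Eq. (11). Hence, during step 3,

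$$\|\Phi\|\le C(Me^{-s}+e^s/M)\le CMe^{-s},$$

where we used $e^s\le CR/f\le CM$. It follows that $\|\Phi\|\le C\xi\le Cx$ in steps 1 to 3. Step 4 has bounded duration and increasing $x$. Therefore $\|\Phi(t)\|\le Cx(t)$ at all times, and $\|\Phi(T)\|\le CMf/R$.

For the stretch mode, Gronwall's inequality in the interaction picture gives

$$\|\Phi^{-1}\Psi\|\le\exp\int_0^T\frac{2\|\Phi\|^2}{x^3}\,dt\le\exp\int_0^T\frac Cx\,dt\le C.$$

We conclude that

$$\|\Phi(t)\|+\|\Psi(t)\|\le Cx(t),\qquad \|\Phi(T)\|+\|\Psi(T)\|\le CMf/R.\tag{15}$$

For $j=1$, Eqs. (5), (14) and (15) give $e^T\asymp R^3/M^2$ and $\bar n\le CM^8/R^6\asymp R^6e^{-4T}$. Varying $M$ over the range (9), and spending any unused time in the final well, proves the upper bound in (b).

### Removing the remaining squeezing

Now take the smallest $M$ in Eq. (9), so that $Mf=R$. Both final matrices are bounded. The two modes will then end exactly in their ground states if they start in suitable squeezed vacuum states, with bounded squeezing. Compensation by prior squeezing is the idea of Ref. [13]. We must show that it can be done exactly, in bounded time, without leaving classical motion.

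Apply $U=k(t)z^2/2$. We prescribe $x(t)$ and set $k=x^{-3}-\ddot x/x$. Make the usual scaling transformation, writing each mode amplitude as $xy$ and putting $d\tau=dt/x^2$. Equation (4) becomes

$$\frac{d^2y}{d\tau^2}+\mu xy=0,\qquad\mu=1,3.\tag{16}$$

Take $x=x_0+p(\tau)$, with $p$ smooth and supported in $(0,1)$. The ions return to rest at $\pm x_0$. The pulse is allowed when $p$ and its first two derivatives are small, because $k_0<1$.

On each mode the pulse acts as a rotation followed by a squeeze. The complex squeeze parameter depends smoothly on $p$. To first order it is a nonzero multiple of $\int p\,e^{2i\sqrt{\mu x_0}\,\tau}d\tau$. The four real and imaginary parts of these two exponentials are linearly independent. We can therefore apply the inverse function theorem on a four-dimensional space of functions $p$. It shows that one pulse can give the two modes any squeeze parameters of modulus at most some fixed $\sigma>0$.

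Choose the pulses backward from the desired pair of states. Undoing a squeeze along the axis of each state lowers its squeezing by $\sigma$, or to zero. Undoing the accompanying rotation leaves the amount of squeezing unchanged. A bounded number of pulses thus connects the desired states to the ground states.

With this preparation,

$$\bar n=0,\qquad T=\Big(2-\frac1{j+1}\Big)\ln R+O(1).\tag{17}$$

The case $j=1$ is the upper bound in (c).

## 4. The Speed Limit

Consider any even waveform that takes $x$ from rest at $x_0$ to $L$. We use only $|U''|\le1$ and $|U''''|\le B/R^2$, so the argument also covers nonpolynomial electrode potentials. Evenness gives

$$|U'(x)|\le x,\qquad |F|=\Big|\int_0^xzU'''(z)\,dz\Big|\le\frac{Bx^3}{3R^2}.\tag{18}$$

Define $\Lambda^2=e^T\|\Phi(T)\|$. From Eq. (6) and $\Phi(t,s)=\Phi(t,T)\Phi(T,0)\Phi(0,s)$,

$$\|\Phi(t,s)\|\le\min\big(e^{t-s},\ \Lambda^2e^{-(t-s)}\big)\qquad(s\le t).\tag{19}$$

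Thus a small final excitation limits the magnification at all earlier times. We show that neither the Coulomb force nor the wedge can make up for this limit.

### Close approaches

We first prove that $\int dt/x<8$ over any time interval of unit length.

Call a maximal interval with $x\le1/2$ a visit. Between two visits, $x$ has a maximum $x_*$. It satisfies $x_*\ge1$, because $\ddot x\ge x^{-2}-x>0$ for $x<1$. Since $\ddot x\ge-x_*$ between the visits, each is at least one time unit from the maximum. A unit interval therefore meets at most one visit.

During a visit $x$ is convex, and $\ddot x\ge7/(8a^2)$ wherever $x\le a\le1/2$. The time $\Delta$ spent below $a$ satisfies $7\Delta^2/(32a^2)\le2a$, so $\Delta\le4a^{3/2}$. Hence, over a unit interval,

$$\int\frac{dt}x\le2+\int_2^\infty4b^{-3/2}\,db<8.$$

Summing Eq. (19) over unit intervals now gives geometric series, and

$$\|\Phi(t)\|^2+\int_0^t\|\Phi(t,s)\|^2\frac{ds}{x(s)}\le C\rho(t)^2,\qquad\rho(t)=\min(e^t,\Lambda).\tag{20}$$

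### A bound on the distance

Fix $t$, and let $y(s)$ solve $\ddot y=-ky$ with $y(t)=0$ and $\dot y(t)=-1$. A $2\times2$ matrix of unit determinant has the same norm as its inverse, so $y^2+\dot y^2\le\|\Phi(t,s)\|^2$. Define

$$g=(\dot xy-x\dot y)^2+2y^2/x.$$

On differentiating with Eq. (3), the terms in $x^{-2}$ cancel:

$$\dot g=\frac{2y\dot y}x+2(\dot xy-x\dot y)\,yF.\tag{21}$$

Also $g(t)=x(t)^2$ and $g(0)\le C\|\Phi(t)\|^2$. Let $g_*$ be the maximum of $g$ on $[0,t]$, and put

$$h(t)=\int_0^te^{t-s}|F(s)|\,ds.$$

Equations (20) and (21) give $g_*\le C\rho^2+2h\sqrt{g_*}$. Therefore

$$x(t)\le C\rho(t)+2h(t).\tag{22}$$

### The contribution of the wedge

By Eqs. (18) and (22), with $a=32B/3$,

$$\dot h=h+|F|\le h+ah^3/R^2+C\rho^3/R^2.$$

Set $\tilde h=h(1+ah^2/R^2)^{-1/2}$. Since $d\tilde h/dh=(1+ah^2/R^2)^{-3/2}$, we have $d\tilde h/dt\le\tilde h+C\rho^3/R^2$. Integration gives

$$\tilde h(T)\le\frac{Ce^T}{R^2}\int_0^\infty e^{-t}\min(e^t,\Lambda)^3\,dt\le\frac{Ce^T\Lambda^2}{R^2}.\tag{23}$$

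At $t=T$, one of the two terms in Eq. (22) is at least $L/2$. If it is the first, then $e^T$ and $\Lambda$ both exceed $cR$. If it is the second, then $\tilde h(T)\ge cR$ and Eq. (23) applies. In both cases

$$e^{2T}\|\Phi(T)\|=e^T\Lambda^2\ge cR^3.\tag{24}$$

With Eq. (5), this gives $1+\bar n\ge cR^6e^{-4T}$. The lower bounds in (b) and (c) follow, and Theorem 1 is proved. ∎

## 5. Anharmonic Errors

The wave packets become wide during the protocol, so the harmonic approximation needs checking. Let $\eta^2=\hbar/(m\Omega\ell^2)$. The full Schrödinger equation is

$$i\eta^2\partial_t\psi=H\psi,\qquad H=-\tfrac12\eta^4(\partial_1^2+\partial_2^2)+U(z_1,t)+U(z_2,t)+V.$$

We take $-R<z_1<z_2<R$, with $\psi=0$ on the boundary. Let $\psi_i$ and $\psi_f$ be the Gaussian ground states of the initial and final modes, restricted to this region and normalized.

**Theorem 2.** *For each $j\ge1$, under the waveform of Eq. (17), the exact solution starting from $\psi_i$ satisfies*

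$$\|\psi(T)-e^{i\theta}\psi_f\|\le C(\eta+\eta^jR)\tag{25}$$

*for some phase $\theta$, with $C$ independent of $\eta$ and $R$.*

We follow the wave-packet method of Hepp and Hagedorn [18], keeping track of $R$. We may assume $\eta^jR\le1$, since otherwise the bound is trivial.

Let $G(t)$ be the Gaussian solution in the harmonic approximation, and let $\delta=(z_1+x,\,z_2-x)$. By Eq. (15), the position spread of $G$ is at most $C\eta x$. This also holds during the bounded preparation stage. Multiply $G$ by a smooth cutoff $\chi(\delta/x)$, equal to 1 for $|\delta|\le(1-\lambda)x/4$ and to 0 beyond twice that radius. Then $\chi G$ satisfies the boundary condition, and unitarity gives

$$\|\psi(T)-\chi G(T)\|\le\|\psi_i-\chi G(0)\|+\eta^{-2}\int_0^T\|(i\eta^2\partial_t-H)\chi G\|\,dt.$$

The cutoff acts at least $c/\eta$ standard deviations from the center. Its effect on the endpoint states, and all terms containing its derivatives, are bounded by $(R/\eta)^Ce^{-c/\eta^2}$. Since $R\le\eta^{-j}$, their total contribution is $O(\eta)$.

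It remains to bound the Taylor remainders of the potential on the support of $\chi$.

- The Coulomb remainder is at most $C|\delta|^3/x^4$. It contributes at most $C\eta\int dt/x\le C\eta$.
- The trap remainder vanishes except in step 2. There Eq. (10) bounds it by $CM^j|\delta|^{j+2}/R^{2j}$. It contributes at most $C\eta^jM^{2j+2}/R^{2j}=C\eta^jR$.

This proves Eq. (25). ∎

Each additional even multipole thus gains a factor $\eta$ in the wedge error, while the coefficient of $\ln R$ in Eq. (17) stays below 2.

## 6. Larger Crystals

We now drop the symmetry of $U$ and take $D\ge2N$. An *arrangement* consists of a static allowed potential $R^2Q(z/R)$ and a division of the ordered ions into consecutive groups. Here $Q$ is a fixed polynomial, and the groups occupy distinct nondegenerate minima $Z_a\in(-1,1)$ of $Q$, in order. As $R\to\infty$, each group tends to the equilibrium crystal of a harmonic well.

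**Theorem 3.** *Take any number of ions of at most two species, in any order. Any two arrangements are connected by an allowed waveform of duration at most $C\ln R$ that takes equilibrium to equilibrium and maps the $n$th initial normal mode exactly onto the $n$th final normal mode, for every $n$.*

Thus, in the harmonic approximation, every axial quantum state is transferred intact. For identical ions taken from one well to several, Eq. (7) shows that the order $\ln R$ is optimal.

The proof has two parts. We first bring the ions to rest at the standard positions $z_i=iR/(N+1)$. We then correct the modes there.

### Release

Set $U=0$. In an isolated group, the velocities converge to distinct limits $w_1<w_2<\cdots$, as follows.

The total momentum to the right of any gap increases, and it is bounded by energy conservation. Hence every velocity converges, and the limits are ordered. Suppose a maximal block of two or more ions has a common limit. Its width $\Delta$ is $o(t)$, while all other ions are at distances at least $ct$. At late times,

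$$\ddot\Delta\ge c\Delta^{-2}-Ct^{-2}\ge\tfrac12c\Delta^{-2}.$$

Then $\dot\Delta$ increases to zero, so $\Delta$ is bounded. This keeps $\ddot\Delta$ above a positive constant, a contradiction.

We release the ions for a time $1/\gamma$, where $\gamma$ is a small constant. For ion $i$ in group $a$, put $Y_i=\gamma(z_i-RZ_a)$, and use the time variable $s=\gamma t-1$. At $s=0$,

$$(Y_i,\,dY_i/ds)=(w_i,w_i)+o(1),$$

where the error vanishes as $R\to\infty$ and then $\gamma\to0$.

### Expansion at a common rate

A constant inverted potential would drive light ions into heavy ones. We equalize their growth rates with a rapid modulation of the Kapitza type. For masses $m_1\ne m_2$, let

$$\kappa(s)=-\kappa_0+\sqrt{2m_1m_2}\;\nu\cos\nu s.$$

In the equation $m_l\,d^2Y/ds^2=-\kappa Y$, substitute $Y^{-1}dY/ds=b-a_l\sin\nu s$, where $a_l=\sqrt{2m_1m_2}/m_l$. This gives

$$db/ds=\kappa_0/m_l-(b-a_l\sin\nu s)^2.\tag{26}$$

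For $\kappa_0$ near $m_1+m_2$, the averaged equation has the attracting equilibrium

$$b_l=[1+(\kappa_0-m_1-m_2)/m_l]^{1/2}.$$

By the averaging theorem [19], a hyperbolic equilibrium of the averaged equation gives a periodic solution within $O(1/\nu)$ of it. This solution depends continuously on $\kappa_0$. The difference $b_1-b_2$ changes sign at $\kappa_0=m_1+m_2$. For large $\nu$ we can therefore choose $\kappa_0$ so that the two periodic solutions have the same mean, $\Gamma=1+O(1/\nu)$.

Each species then has a solution $Y_*=e^{\Gamma s}[1+O(1/\nu)]$, uniformly in $s$, with initial data $(1,\,1+O(1/\nu))$. A second solution is $Y_*\int Y_*^{-2}ds$. Hence the transfer matrix from $s'$ to $s\ge s'$ has norm at most $Ce^{\Gamma(s-s')}$, uniformly in $\nu$. For a single species, $\kappa=-1$ has the same properties.

Choose a polynomial $P$ of degree at most $2N$ with $P'(Z_a)=0$ and $P''(Z_a)=1$ for all $a$. Apply $U=\gamma^2\kappa(s)R^2P(z/R)$, which is allowed for small $\gamma$.

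Let $\Delta_w>0$ be a lower bound on the differences between the $w_i$ within each group. As long as all $|Y_ie^{-\Gamma s}-w_i|\le\Delta_w/4$,

$$m_i\frac{d^2Y_i}{ds^2}=-\kappa Y_i+O\Big(\frac{\nu e^{2\Gamma s}}{\gamma R}+\gamma e^{-2\Gamma s}+\frac1{\gamma R^2}\Big),$$

where $m_i$ is now the mass of ion $i$. The three errors come from anharmonicity, repulsion within the group, and repulsion between groups. For $e^{\Gamma s}\le\varepsilon\gamma R$, variation of constants gives

$$|Y_ie^{-\Gamma s}-w_i|\le C\Big(\frac1\nu+\nu\varepsilon+\gamma+\frac1{\gamma R^2}\Big)+o(1),\tag{27}$$

with $C$ independent of $\nu$, $\varepsilon$ and $\gamma$. Choose $\nu$ large, then $\varepsilon$ small, then $\gamma$ small, and finally $R$ large. The right side is then below $\Delta_w/4$, so the assumed bound persists until $e^{\Gamma s}=\varepsilon\gamma R$.

This takes a time $O(\ln R)$. At its end all gaps exceed $\varepsilon\Delta_wR/2$, and the same estimate bounds the speeds by $C\varepsilon\gamma R$.

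At such spacings, Hermite interpolation gives independent control of each ion. An allowed polynomial of degree $2N$ can supply any forces up to $c'R$ and any curvatures up to $c'$ at the ions. The constant $c'$ depends on $\varepsilon$ but not on $\gamma$. The ions can therefore be stopped within a distance $O(\gamma^2R)$, a small fraction of the gaps when $\gamma$ is small. They can then be moved to the standard positions in bounded time.

All gaps stay above a positive constant during this procedure; during release this follows from energy conservation. The Hessian of Eq. (1) is therefore bounded, and the transfer matrix $S_{\rm in}$ has norm at most $R^C$. Reversing in time the same procedure for the final arrangement gives a matrix $S_{\rm out}$ with the same bound.

### Correcting the modes

It suffices to show that, at the standard positions, any symplectic matrix of norm at most $R^C$ can be produced exactly in time $O(\ln R)$. Local frequency control is known to generate Gaussian operations [20], but the bare Coulomb coupling would require a time of order $R^3$. We amplify it with the loop of Ref. [15].

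Hold the ions at rest. After a constant rescaling of time, the mass-weighted displacements obey

$$\ddot\xi_i=-k_i(t)\xi_i-R^{-3}\sum_{l\ne i}J_{il}\xi_l.\tag{28}$$

The $k_i\in[-2,2]$ can be chosen freely, and the $J_{il}$ are fixed and nonzero. Put $u_i,v_i=(\xi_i\pm\dot\xi_i)/\sqrt2$. Without coupling, $k_i=1$ rotates $(u_i,v_i)$, and $k_i=-1$ multiplies these coordinates by $e^{t}$ and $e^{-t}$.

*Single-ion operations.* Apply $k_i=1+\alpha_0+\alpha_1\cos2t+\alpha_2\sin2t$ for a time $2\pi$. To first order, the three parameters generate all quadratic forms in $u_i,v_i$. By the inverse function theorem, every single-ion matrix near the identity is obtained, with controls that depend continuously on it. Finite products give any fixed single-ion matrix. The coupling adds an error $O(R^{-3})$.

*Two-ion operations.* On ions $i$ and $l$, apply $k=-1,1,-1,1$ for the times $\ln K,\ \pi/2,\ \ln K,\ 3\pi/2$. Keep $k=1$ on the other ions. Choose $K\asymp R^{3/2}$ with $\ln K$ a multiple of $\pi$.

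Without coupling, this sequence is the identity. During it, $\xi_i(t)=\varphi_1(t)u_i(0)+\varphi_2(t)v_i(0)$, and likewise for ion $l$, with

$$|\varphi_1|\le K,\qquad|\varphi_2|\le1,\qquad\int\varphi_1^2\,dt\asymp K^2.$$

The interaction-picture Hamiltonian is $R^{-3}J_{il}\varphi_1^2u_iu_l$, plus terms whose coefficients have absolute integrals $O(R^{-3/2}\ln R)$. By Gronwall's inequality, the transfer matrix is $E(\beta)+o(1)$. Here $E(\beta)$ is generated by $\beta u_iu_l$, and $|\beta|\asymp1$.

Conjugation by a single-ion squeeze rescales $\beta$, and conjugation by a half turn reverses its sign. We thus obtain $E(\theta)=E(-\beta)E(\beta+\theta)$ for all small $\theta$, up to $o(1)$. Quarter turns give the generators $u_iv_l$, $v_iu_l$ and $v_iv_l$.

*Exactness.* We now have a basis $X_n$ of the symplectic Lie algebra. The map $(\theta_n)\mapsto\prod_ne^{\theta_nX_n}$ is a coordinate chart near the identity. On a fixed small ball, our controls realize a continuous map that differs from this chart by $o(1)$, uniformly. By Brouwer's fixed-point theorem, its image contains a fixed neighborhood of the identity when $R$ is large. The symplectic group is connected, so a bounded number of products of that neighborhood covers any given compact set. Every bounded symplectic matrix is therefore produced exactly in time $O(\ln R)$.

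*Large squeezes.* Apply $k_i=-1$ to one ion for a time $t\le\ln R$, with $k=1$ on the others. The integrated coupling in the interaction picture is $O(R^{-2})$. The result is therefore the pure squeeze by $e^t$ times a bounded symplectic matrix. Applying the inverse of that matrix beforehand leaves exactly the pure squeeze.

By the Bloch–Messiah decomposition, every symplectic matrix is a product of single-ion squeezes placed between two orthogonal symplectic matrices. If its norm is at most $R^C$, a bounded number of the operations above produces it.

Finally, let $S$ be the bounded symplectic matrix that maps the initial normal modes onto the final ones. Producing $S_{\rm out}^{-1}SS_{\rm in}^{-1}$ at the standard positions proves Theorem 3. ∎

## 7. Summary and Conclusions

Under a bound on the applied curvature, symmetric separation of two identical ions requires a time $(\ln R)/\Omega$. Leaving both in the ground state requires $\frac32(\ln R)/\Omega$. Both times are attained up to an additive constant, and Eq. (8) gives the least excitation between them. By comparison, adiabatic ramps take a time of order $R^{3/5}/\Omega$ and free flight a time of order $R/\Omega$. Logarithmic time also suffices to split, merge or regroup any crystal of one or two species while preserving all its axial modes. The potentials do not act on the internal states.

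For the $^9$Be$^+$ trap of Ref. [3], $\Omega/2\pi=2.9$ MHz and $d\approx0.6$ mm give $\ell\approx2.3$ μm and $R\approx265$. Then $R^{3/5}\approx28$, close to the reported frequency drop from 2.9 MHz to 90 kHz. The leading term of the minimum time is 0.46 μs. In this trap $\eta R\approx2$ and $\eta^2R\approx0.02$, so Eq. (25) points to the sixth-order wedge, whose leading term is 0.51 μs.

We have not evaluated the constants, so these figures are not predictions of the total duration in a particular apparatus. The model also omits radial motion, finite switching speed and field noise. Magnification increases the sensitivity to noise and calibration errors, and an experiment would have to weigh this against the time saved.
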